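\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{A short proof of the non-triviality criterion for the derivative martingale in time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
\begin{minipage}{12cm}
\begin{center}\textbf{Abstract}\end{center}
For a branching random walk whose reproduction law is drawn afresh in each generation, Hong and Liang proved that the derivative martingale converges and determined when its limit is non-trivial. We give a short, self-contained proof of their theorem, with a second moment in place of their moment of order $2+\delta$. It uses no change of measure, conditioned random walk or renewal theorem. The main point is that the truncated mean of the limit is subharmonic for an ordinary random walk. In a constant environment this gives a new proof of the criterion of A\"id\'ekon and Chen.

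\bigskip

\textbf{Keywords}: Branching random walk; random environment; derivative martingale; truncated mean; subharmonic function.\\
\textbf{Mathematics Subject Classification}: Primary 60J80; 60K37; secondary 60G42.
\end{minipage}
\end{center}

\section{Introduction and main result}\label{sec:intro}

Let $\xi=(\xi_n,n\geq1)$ be an i.i.d.\ sequence with law $\mathbf P$, called the \textit{environment}, in which each $\xi_n$ specifies the law $\mathcal L(\xi_n)$ of a finite or countable point process on $\R$. The \textit{branching random walk in random environment} (BRWRE) begins with one particle at the origin. Given $\xi$, the particles of generation $n$ reproduce independently, and the displacements of the children of each of them form a point process with law $\mathcal L(\xi_{n+1})$. Let $\T$ be the set of all particles. A particle $u$ has generation $|u|$, position $V(u)$ and ancestral line $u_0,u_1,\dots,u_{|u|}=u$. The quenched law is $\PP_\xi$, the annealed law is $\PP:=\int\PP_\xi\,d\mathbf P$, and their expectations are $\E_\xi$ and $\E$.

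The model goes back to Biggins and Kyprianou \cite{BK04}. Its extremal particles were studied by Huang and Liu \cite{HL14} and by Mallein and Mi\l o\'s \cite{MM19}, among others. In a constant environment, the limit of the derivative martingale governs both the minimal position (A\"id\'ekon \cite{Aid13}) and the Seneta--Heyde scaling (A\"id\'ekon and Shi \cite{AS14}), so it matters whether this limit vanishes.

We work in the quenched \textit{boundary case},
\begin{equation}\label{boundary}
\E_\xi\Big[\sum_{|u|=1}e^{-V(u)}\Big]=1,\qquad \E_\xi\Big[\sum_{|u|=1}V(u)e^{-V(u)}\Big]=0,\qquad \mathbf P\text{-a.s.},
\end{equation}
and suppose that
\begin{equation}\label{variance}
\sigma^2:=\E\Big[\sum_{|u|=1}V(u)^2e^{-V(u)}\Big]\in(0,\infty).
\end{equation}
Put $\GG_n:=\sigma((u,V(u)),|u|\leq n)$ and $\F_n:=\sigma(\xi)\vee\GG_n$. By \eqref{boundary},
$$W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}V(u)e^{-V(u)}$$
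are $(\F_n)$-martingales, the \textit{additive martingale} and the \textit{derivative martingale}. Let
$$Y:=\sum_{|u|=1}e^{-V(u)},\qquad Z:=\sum_{|u|=1}V(u)e^{-V(u)}\ind{V(u)\geq0}.$$
Both variables are integrable. We prove the following result.

\begin{theorem}\label{main}
Assume \eqref{boundary} and \eqref{variance}.

$(1)$ $D_n$ converges $\PP$-a.s.\ to a limit $D_\infty\in[0,\infty)$.

$(2)$ We have $\PP_\xi(D_\infty>0)>0$ for $\mathbf P$-almost all $\xi$ if and only if
\begin{equation}\label{iff}
\E\left[Y\log_+^2Y+Z\log_+Z\right]<\infty,
\end{equation}
and $\PP_\xi(D_\infty=0)=1$ for $\mathbf P$-almost all $\xi$ if and only if \eqref{iff} fails.
\end{theorem}

This theorem is due to Hong and Liang \cite{HL23} under stronger hypotheses. Besides \eqref{boundary} and conditions on the number of children, they require a moment of order $2+\delta$ and $\E_\xi[\sum_{|u|=1}\ind{V(u)>0}e^{-V(u)}]>0$ a.s., which together imply \eqref{variance}. In a constant environment, part (1) is in \cite{BK04}, the sufficiency of \eqref{iff} is due to A\"id\'ekon \cite{Aid13}, and its necessity to Chen \cite{Che15}.

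Chen's proof changes the measure so that a spine follows a random walk conditioned to stay positive. It then derives an integral test for that walk from Tanaka's decomposition, and treats three cases. Hong and Liang carry out this programme in the random environment, for which they need the quenched harmonic function of \cite{HL22} and a quenched Tanaka decomposition. For branching L\'evy processes, Mallein and Shi \cite{MS23} obtain the integral test from a result on perpetual integrals, and they too use the spine and the conditioned process.

None of these tools is needed here. For the necessity, which is the harder direction, we study the \textit{truncated mean} $G(x):=\E[D_\infty\wedge e^x]$. Since $t\mapsto t\wedge e^x$ is subadditive and concave,
$$G(x)\leq\E\Big[e^x\wedge\sum_{|u|=1}e^{-V(u)}G(x+V(u))\Big].$$
This inequality does not use independence between subtrees, so their common environment does no harm. It says that $G$ is subharmonic for an ordinary centred random walk. Two integrations show that, unless $G$ vanishes, it grows linearly and its defect of harmonicity is integrable, and \eqref{iff} follows from these two facts. For part (1) and the sufficiency, we kill the particles below a level and keep the linear weight of $D_n$. The result is only a submartingale, but that is enough.

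Several ingredients have earlier sources. Durrett and Liggett \cite{DL83} and Liu \cite{Liu98} turned the Laplace transform of a fixed point of the smoothing transform into a solution of a Poisson equation. Reading a moment condition off the error term of such an equation is in the spirit of Biggins \cite{Big77}. The closest work in method is that of Buraczewski, Iksanov and Mallein \cite{BIM21}. In a constant environment, and with \eqref{iff} as a standing assumption, they use subharmonic functions of at most linear growth to expand $\E[D_\infty\ind{D_\infty\leq x}]$. Subadditivity was used to prove degeneracy by Kahane and Peyri\`ere \cite{KP76}. Boutaud and Maillard \cite{BM19} apply it to $t\wedge1$ along a spine, together with Jensen's inequality and the Green function of the killed walk. The barrier argument for part (1) follows \cite{BK04}. The splitting into small and large families in Section \ref{sec:suff} is the classical route to the Kesten--Stigum theorem, see \cite{AH83}.

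Section \ref{sec:walk} collects the facts on random walks that we need. Section \ref{sec:trunc} proves the convergence of $D_n$ and the inequality for $G$, and Section \ref{sec:proof} completes the proof of Theorem \ref{main}. Two standard lemmas are proved in the Appendix, so that the argument relies on none of the works cited above.

From now on \eqref{boundary} and \eqref{variance} are in force, and $c_0,c_1,\dots$ are finite positive constants. We write $x_+:=\max\{x,0\}$, $x_-:=(-x)_+$, $x\wedge y:=\min\{x,y\}$, $\log_+x:=\log\max\{x,1\}$ and $\E[H;B]:=\E[H\mathbf 1_B]$. Empty sums are zero.

\section{Annealed random walk and subharmonic functions}\label{sec:walk}

\subsection{The many-to-one lemma}

Let $(S_n,n\geq0)$ be a random walk under $\PP$, with $S_0=0$ and i.i.d.\ steps whose law is given by
$$\E[f(S_1)]=\E\Big[\sum_{|u|=1}e^{-V(u)}f(V(u))\Big],\qquad f\geq0\text{ measurable}.$$
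Its steps have mean $0$ and variance $\sigma^2$. If $H$ is a functional of the particles and their positions, and $u\in\T$, then $H^{[u]}$ denotes the same functional of the subtree rooted at $u$, with positions measured from $V(u)$.

\begin{lemma}[Many-to-one]\label{many}
Let $n\geq0$.

$(1)$ Under $\PP$ and conditionally on $\GG_n$, for each particle $u$ of generation $n$, the variable $H^{[u]}$ has the annealed law of $H$.

$(2)$ For every measurable $f:\R^{n+1}\to[0,\infty]$,
$$\E\Big[\sum_{|u|=n}e^{-V(u)}f(V(u_0),\dots,V(u_n))\Big]=\E[f(S_0,\dots,S_n)].$$
\end{lemma}

The proof is in the Appendix. Part (1) concerns one subtree at a time. Different subtrees are independent given $\F_n$, but in general not given $\GG_n$.

\subsection{Random walk killed below a line}

For $\beta\geq0$ let $\tau_\beta:=\inf\{n\geq1:\beta+S_n<0\}$. The following bounds are classical consequences of time reversal (cf.\ \cite[Chapter XII]{Fel71}). They too are proved in the Appendix.

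\begin{lemma}\label{killed}
There are constants $c_1,c_2$ such that the following hold for all $\beta\geq0$.

$(1)$ For every measurable $f:[0,\infty)\to[0,\infty)$,
$$\sum_{n\geq0}\E[f(\beta+S_n);\tau_\beta>n]\leq c_1(1+\beta)\sum_{k\geq1}\ \sup_{k-1\leq y<k}f(y).$$

$(2)$ $\E[\beta+S_n;\tau_\beta>n]\leq c_2(1+\beta)$ for all $n$, and $\PP(\tau_\beta>n)\to0$ as $n\to\infty$.
\end{lemma}

\subsection{Subharmonic functions of at most linear growth}

The next lemma takes the place of the integral test for the conditioned walk.

\begin{lemma}\label{subharmonic}
Let $G:\R\to(0,\infty)$ be non-decreasing, with $G(x)\leq e^x\wedge C(1+x_+)$ for some constant $C$. Suppose that
$$r(x):=\E[G(x+S_1)]-G(x)\geq0\qquad\text{for all }x\in\R.$$
Then
\begin{equation}\label{chain}
0<\int_\R r(x)\,dx\leq2\sigma^2\liminf_{x\to\infty}\frac{G(x)}{x}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
The last inequality is clear. Let $m(x):=\int_{-\infty}^xr(t)\,dt$, which is non-decreasing in $x$. We have $\int_{-\infty}^yG\leq1+C(y_++y_+^2)$ and $\E[S_1^2]<\infty$. Hence Fubini's theorem and $\E[S_1]=0$ give
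\begin{equation}\label{m}
m(x)=\E\Big[\int_{-\infty}^{x+S_1}G-\int_{-\infty}^xG\Big]=\E\Big[\int_0^{S_1}\big(G(x+s)-G(x)\big)\,ds\Big],
\end{equation}
where $\int_0^a=-\int_a^0$ for $a<0$. As $G$ is non-decreasing, the last inner integral is non-negative for either sign of $S_1$. In particular, for $\varepsilon>0$,
$$m(x)\geq\big(G(x+\varepsilon)-G(x)\big)\,\E[(S_1-\varepsilon)_+].$$
Fix $\varepsilon$ so small that the second factor is positive. The first is positive for some $x$, because $G>0$ and $G(-\infty)=0$. Thus $\int_\R r>0$.

For the middle inequality we average $m$ over $[0,L]$. For $L>0$ and $s\in\R$,
$$\int_0^L|G(x+s)-G(x)|\,dx=\Big|\int_s^{L+s}G-\int_0^LG\Big|\leq(L\wedge|s|)\,G(L+|s|).$$
Indeed, once their overlap is cancelled, the two integrals run over intervals of length $L\wedge|s|$ on which $0\leq G\leq G(L+|s|)$. By \eqref{m},
\begin{align*}
\frac1L\int_0^Lm(x)\,dx&\leq\frac1L\,\E\big[|S_1|\,(L\wedge|S_1|)\,G(L+|S_1|)\big]\\
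&\leq\sigma^2\,\frac{G(2L)}{L}+C\,\E\big[|S_1|(1+2|S_1|);|S_1|>L\big].
\end{align*}
As $L\to\infty$, the left side tends to $\int_\R r$ and the last expectation tends to $0$.
\end{proof}

\section{Truncated submartingale and truncated mean}\label{sec:trunc}

\subsection{Convergence of the derivative martingale}

For $\beta\geq0$, let $\T_\beta$ be the set of particles $u$ with $V(u_k)\geq-\beta$ for all $k\leq|u|$. We use two non-negative variants of $D_n$:
$$A_n^{(\beta)}:=\sum_{u\in\T_\beta,\,|u|=n}(\beta+V(u))e^{-V(u)},\qquad T_n(x):=\sum_{|u|=n}(x+V(u))_+\,e^{-V(u)},\quad x\in\R.$$
Grouping the particles of generation $n+1$ by their parents, we get
\begin{equation}\label{families}
A_{n+1}^{(\beta)}=\sum_{u\in\T_\beta,\,|u|=n}\zeta_u,\qquad\text{where }\ \zeta_u:=e^{-V(u)}\,T_1^{[u]}(\beta+V(u)).
\end{equation}

\begin{lemma}\label{convergence}
Let $\beta\geq0$ and $x\in\R$.

$(1)$ $(A_n^{(\beta)})$ is an $(\F_n)$-submartingale under $\PP$ with $\E[A_n^{(\beta)}]\leq c_2(1+\beta)$. Hence it has a finite limit $A_\infty^{(\beta)}\geq0$, $\PP$-a.s.

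$(2)$ $\PP(\T_\beta\neq\T)\leq e^{-\beta}$.

$(3)$ $\PP$-a.s., $D_n$ converges to some $D_\infty\in[0,\infty)$, and $T_n(x)\to D_\infty\geq A_\infty^{(\beta)}$.
\end{lemma}

\begin{proof}
(1) The bound on the mean follows from Lemmas \ref{many} (2) and \ref{killed} (2). Since $T_1(y)\geq yW_1+D_1$, assumption \eqref{boundary} gives $\E[\zeta_u\mid\F_n]\geq(\beta+V(u))e^{-V(u)}$ for $|u|=n$. Now sum over $u$ in \eqref{families}.

(2) A particle below $-\beta$ forces $\sup_nW_n>e^\beta$. Apply Doob's maximal inequality.

(3) The non-negative martingale $W_n$ has an a.s.\ limit $W_\infty$. By Lemmas \ref{many} (2) and \ref{killed} (2),
$$\E[W_n;\T_\beta=\T]\leq\PP(\tau_\beta>n)\to0.$$
So, a.s.\ on $\{\T_\beta=\T\}$, we have $W_\infty=0$ by Fatou's lemma, and $D_n=A_n^{(\beta)}-\beta W_n\to A_\infty^{(\beta)}$. Letting $\beta\to\infty$ and using (2), we find that a.s.\ $W_n\to0$ and $D_n$ has a limit $D_\infty\in[0,\infty)$. As soon as $W_n<e^x$, all particles of generation $n$ lie above $-x$, and then $T_n(x)=D_n+xW_n$. Hence $T_n(x)\to D_\infty$. The last claim follows from $A_n^{(\beta)}\leq T_n(\beta)$.
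\end{proof}

\subsection{An inequality for the truncated mean}

\begin{proposition}\label{mean}
For $x\in\R$ let
$$G(x):=\E[D_\infty\wedge e^x],\qquad \Sigma(x):=\sum_{|u|=1}e^{-V(u)}G(x+V(u)).$$
Then $G(x)\leq c_3(1+x_+)$ and
\begin{equation}\label{defect}
\E[G(x+S_1)]-G(x)\geq\E\big[(\Sigma(x)-e^x)_+\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $G_n(x):=\E[T_n(x)\wedge e^x]$. Then $G_n(x)\to G(x)$ by Lemma \ref{convergence} (3). For $x\geq0$ we have $T_n(x)=A_n^{(x)}$ on $\{\T_x=\T\}$, so
$$G_n(x)\leq\E[A_n^{(x)}]+e^x\,\PP(\T_x\neq\T)\leq c_2(1+x)+1.$$
For $x<0$ we have $G_n(x)\leq1$. Thus $G_n(x)$ and $G(x)$ are at most $c_3(1+x_+)$.

Next, $T_{n+1}(x)=\sum_{|u|=1}e^{-V(u)}T_n^{[u]}(x+V(u))$. Capping each term at $e^x$ does not change the minimum of this sum and $e^x$, that is,
$$T_{n+1}(x)\wedge e^x=e^x\wedge\sum_{|u|=1}e^{-V(u)}\Big(T_n^{[u]}(x+V(u))\wedge e^{x+V(u)}\Big).$$
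Condition on $\GG_1$. Jensen's inequality and Lemma \ref{many} (1) give
$$G_{n+1}(x)\leq\E\Big[e^x\wedge\sum_{|u|=1}e^{-V(u)}G_n(x+V(u))\Big].$$
Since $\sum_{|u|=1}(1+|V(u)|)e^{-V(u)}<\infty$ a.s., the bound on $G_n$ lets us pass to the limit by dominated convergence:
$$G(x)\leq\E[e^x\wedge\Sigma(x)]=\E[\Sigma(x)]-\E\big[(\Sigma(x)-e^x)_+\big].$$
This is \eqref{defect}, because $\E[\Sigma(x)]=\E[G(x+S_1)]<\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Part (1) is contained in Lemma \ref{convergence} (3). Part (2) will follow from the two lemmas of this section.

\subsection{The sufficient condition}\label{sec:suff}

\begin{lemma}\label{sufficiency}
If \eqref{iff} holds, then $\PP_\xi(D_\infty>0)>0$ for $\mathbf P$-almost all $\xi$.
\end{lemma}

\begin{proof}
Take $\beta=1$ in \eqref{families} and let $\psi(t):=t\wedge t^2$. We first show that
\begin{equation}\label{summable}
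\E\Big[\sum_{u\in\T_1}\psi(\zeta_u)\Big]<\infty.
\end{equation}
By Lemma \ref{many}, this expectation equals $\sum_{n\geq0}\E[f(1+S_n);\tau_1>n]$, where
$$f(y):=e^{y-1}\,\E\big[\psi(e^{1-y}T_1(y))\big].$$
For an integer $k\geq1$ and $k-1\leq y<k$, we have
$$e^{1-y}T_1(y)\leq e^{2-k}(kY+Z)\leq2e^2\max\{e^{-k}kY,\,e^{-k}Z\}.$$
The function $\psi$ is non-decreasing, $\psi(at)\leq a^2\psi(t)$ for $a\geq1$, and $k\leq e^{k/2}$. Therefore
$$f(y)\leq4e^4\,\E\big[kY(1\wedge e^{-k/2}Y)+Z(1\wedge e^{-k}Z)\big].$$
Splitting the sums at $k=\lceil2\log_+Y\rceil$ and at $k=\lceil\log_+Z\rceil$ respectively, we get
$$\sum_{k\geq1}k(1\wedge e^{-k/2}Y)\leq c_4(1+\log_+^2Y),\qquad\sum_{k\geq1}(1\wedge e^{-k}Z)\leq2+\log_+Z.$$
So \eqref{summable} follows from \eqref{iff} and Lemma \ref{killed} (1).

Now let $\zeta_u':=\zeta_u\ind{\zeta_u\leq1}$ and $\zeta_u'':=\zeta_u\ind{\zeta_u>1}$, so that $\psi(\zeta_u)=(\zeta_u')^2+\zeta_u''$. Define martingale differences by
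$$\Delta_n':=\sum_{u\in\T_1,\,|u|=n}\big(\zeta_u'-\E[\zeta_u'\mid\F_n]\big),\qquad\Delta_n'':=\sum_{u\in\T_1,\,|u|=n}\big(\zeta_u''-\E[\zeta_u''\mid\F_n]\big).$$
These sums converge absolutely since $\E[A_{n+1}^{(1)}]<\infty$. Given $\F_n$, the terms of $\Delta_n'$ are independent and centred. Hence, by \eqref{summable},
$$\sum_{n\geq0}\E[(\Delta_n')^2]\leq\E\Big[\sum_{u\in\T_1}(\zeta_u')^2\Big]<\infty,\qquad\sum_{n\geq0}\E|\Delta_n''|\leq2\,\E\Big[\sum_{u\in\T_1}\zeta_u''\Big]<\infty.$$
Thus $M:=\sum_{n\geq0}(\Delta_n'+\Delta_n'')$ converges a.s.\ and in $L^1(\PP)$. As $\F_0=\sigma(\xi)$, it follows that $\E_\xi[M]=\E[M\mid\F_0]=0$ a.s. By the submartingale property,
$$A_{n+1}^{(1)}-A_n^{(1)}\geq A_{n+1}^{(1)}-\E[A_{n+1}^{(1)}\mid\F_n]=\Delta_n'+\Delta_n''.$$
Summing over $n$ and using $A_0^{(1)}=1$, we get $D_\infty\geq A_\infty^{(1)}\geq1+M$. Hence $\E_\xi[D_\infty]\geq1$ for $\mathbf P$-almost all $\xi$.
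\end{proof}

\subsection{The necessary condition}

\begin{lemma}\label{necessity}
If $\PP(D_\infty>0)>0$, then \eqref{iff} holds.
\end{lemma}

\begin{proof}
The function $G(x)=\E[D_\infty\wedge e^x]$ is now positive everywhere, so by Proposition \ref{mean} it satisfies the hypotheses of Lemma \ref{subharmonic}. By \eqref{chain}, we have both $\liminf_{x\to\infty}G(x)/x>0$ and $\int_\R r<\infty$. Since $G\geq G(0)>0$ on $[0,\infty)$, the first fact gives a constant $c>0$ with $G(x)\geq cx_+$ for all $x$, and hence $\Sigma(x)\geq cT_1(x)$. The second fact and \eqref{defect} then give
\begin{equation}\label{integral}
\E\int_0^\infty\big(cT_1(x)-e^x\big)_+\,dx<\infty.
\end{equation}
For $a\geq0$, integration over $[0,\log_+a]$ alone shows that
\begin{equation}\label{calculus}
\int_0^\infty(a-e^x)_+\,dx\geq a\log_+a-a,\qquad\int_0^\infty(ax-e^x)_+\,dx\geq\frac a2\log_+^2a-a.
\end{equation}

For $x\geq0$ we have $T_1(x)\geq Z$. As $Z$ is integrable, \eqref{integral} and the first bound in \eqref{calculus}, with $a=cZ$, give $\E[Z\log_+Z]<\infty$.

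For $x\geq0$ we also have $\frac x2Y\leq T_1(x)+\frac x2Y_x$, where $Y_x:=\sum_{|u|=1}e^{-V(u)}\ind{V(u)<-x/2}$. Therefore
$$\Big(\frac{cY}2\,x-e^x\Big)_+\leq\big(cT_1(x)-e^x\big)_++\frac c2\,xY_x.$$
The right side is integrable with respect to $\PP\otimes dx$ on $x\geq0$, by \eqref{integral} and because
$$\E\int_0^\infty xY_x\,dx=\int_0^\infty x\,\PP(S_1<-x/2)\,dx\leq2\sigma^2.$$
As $Y$ is integrable, the second bound in \eqref{calculus}, with $a=cY/2$, gives $\E[Y\log_+^2Y]<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(2)$]
If \eqref{iff} holds, then $\PP_\xi(D_\infty>0)>0$ for almost all $\xi$ by Lemma \ref{sufficiency}. If it fails, then $\PP(D_\infty=0)=1$ by Lemma \ref{necessity}, that is, $\PP_\xi(D_\infty=0)=1$ for almost all $\xi$. These two conclusions exclude each other, so both equivalences follow.
\end{proof}

\section*{Appendix}

\noindent\textit{Proof of Lemma \ref{many}.}
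(1) Let $\theta^n\xi:=(\xi_{n+1},\xi_{n+2},\dots)$. Given $\F_n$, the subtree rooted at a particle of generation $n$ has law $\PP_{\theta^n\xi}$. The quenched law of the first $n$ generations depends only on $\xi_1,\dots,\xi_n$. So under $\PP$ the sequence $\theta^n\xi$ is independent of $\GG_n$, and it has law $\mathbf P$. Averaging over it proves the claim.

(2) The case $n=0$ is trivial. Conditioning on $\GG_n$ and using (1), we see that the left side for $n+1$ and $f$ equals the left side for $n$ and
$$\bar f(x_0,\dots,x_n):=\E[f(x_0,\dots,x_n,x_n+S_1)].$$
The right sides are related in the same way, and we conclude by induction.
\qed

\medskip

\noindent\textit{Proof of Lemma \ref{killed}.}
(1) Call $n\geq0$ an upper record if $S_n=\max_{j\leq n}S_j$, and a lower record if $S_n=\min_{j\leq n}S_j$. Choose $\varepsilon>0$ such that $\PP(S_1>\varepsilon)\geq\varepsilon$ and $\PP(S_1<-\varepsilon)\geq\varepsilon$. Let $J$ be an interval of length $\varepsilon$. An upper record with value in $J$ that is followed by a step larger than $\varepsilon$ is the last upper record with value in $J$. By the strong Markov property, the mean number of upper records with value in $J$ is therefore at most $1/\varepsilon$. The same holds for lower records. So, for every interval $I$ of length $1$, the mean number of records of each kind with value in $I$ is at most a constant $c_0$.

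Reversing the order of the first $n$ steps preserves $S_n$ and turns $\{\tau_0>n\}$ into the event that $n$ is an upper record. Hence, for every such $I$,
$$\sum_{n\geq0}\PP(S_n\in I,\,\tau_0>n)\leq c_0.$$
On $\{\tau_\beta>n\}$ there is a lower record $\ell\leq n$ with $S_\ell\in[-\beta,0]$ and $S_j\geq S_\ell$ for $\ell\leq j\leq n$. Sum over $\ell$, use the Markov property at time $\ell$, and apply the last bound to $I-S_\ell$. This gives
$$\sum_{n\geq0}\PP(S_n\in I,\,\tau_\beta>n)\leq c_0\sum_{\ell\geq0}\PP\big(\ell\text{ is a lower record},\,S_\ell\in[-\beta,0]\big)\leq c_0^2(1+\beta).$$
The claim follows by taking $I=[k-1-\beta,\,k-\beta)$ for $k\geq1$.

(2) The function $\kappa(y):=\E[(y+S_1)_-]$ is non-increasing, and
$$\sum_{k\geq0}\kappa(k)\leq\kappa(0)+\int_0^\infty\kappa(y)\,dy\leq\sigma+\frac{\sigma^2}2.$$
Since $\E[(y+S_1)_+]=y+\kappa(y)$, induction on $n$ and part (1) give
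$$\E[\beta+S_n;\tau_\beta>n]=\beta+\sum_{j=0}^{n-1}\E[\kappa(\beta+S_j);\tau_\beta>j]\leq c_2(1+\beta).$$
For $L>0$, Markov's inequality now yields
$$\PP(\tau_\beta>n)\leq\PP(\beta+S_n<L,\,\tau_\beta>n)+\frac{c_2(1+\beta)}L.$$
The first term on the right is summable in $n$ by (1). Let $n\to\infty$ and then $L\to\infty$.
\qed

\end{document}
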